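\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Positive solutions of planar loop equations are random matrices:\\
commutator models at any coupling.}

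\vspace{20pt}
\textbf{Abstract:}
\end{center}

We consider Hermitian matrices $X_1,\dots,X_m$ with potential
$V-\frac h2[X_1,X_2]^2$, where $V$ is a uniformly convex non-commutative polynomial
and $h\ge0$ is arbitrary. In general such a model is not convex and has no known
reduction to eigenvalues. The main example is the ``unsolvable'' two-matrix model of
Kazakov and Zheng. We prove that the planar loop equations have exactly one positive
solution, and that it is the almost sure large $N$ limit of the random matrices. We
also prove that the matrix bootstrap converges, that traces have Gaussian
fluctuations, and that the free energy has a limit of class $C^2$ in the couplings.
The key fact is that the eigenvalues of $X_1$ have a log-concave law, uniformly in
$h$: the Vandermonde determinant compensates for the non-convexity of one commutator.

\section{Introduction}

We begin with the loop equations of several matrices, and with what is known about
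their solutions.

\subsection{Hermitian multi-matrix models}

Let $\cA=\CC\langle X_1,\dots,X_m\rangle$, $m\ge2$, with the involution
$X_\alpha^*=X_\alpha$. Define linear maps $\partial_\alpha$ and $D_\alpha$ by their
values on a word $P$:
\[
\partial_\alpha P=\sum_{P=UX_\alpha U'}U\otimes U',
\qquad
D_\alpha P=\sum_{P=UX_\alpha U'}U'U .
\]
We give the space $\mathcal H_N^m$ of $m$-tuples of $N\times N$ Hermitian matrices
the norm $|X|^2=\sum_\alpha\Tr X_\alpha^2$, so that the gradient of $\Tr P$ is
$(D_\alpha P)_\alpha$. We write $\tr=\frac1N\Tr$. A confining potential
$W=W^*\in\cA$ defines the probability measure
\begin{equation}\label{measure}
\frac1{Z_N(W)}\,e^{-N\Tr W(X)}\,dX ,
\end{equation}
whose expectation is denoted $\EE$. Integration by parts gives the loop equations
\begin{equation}\label{loopN}
\EE\,\tr(P\,D_\alpha W)=\EE\,(\tr\otimes\tr)(\partial_\alpha P).
\end{equation}
If $\tr P$ tends to a deterministic number $\tau(P)$ as $N\to\infty$, one expects the
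\emph{planar} loop equations
\begin{equation}\label{loop}
\tau(P\,D_\alpha W)=(\tau\otimes\tau)(\partial_\alpha P),
\qquad P\in\cA,\quad \alpha=1,\dots,m .
\end{equation}

The converse question is whether a solution of loop equations has to come from random
matrices. At finite $N$, Eynard \cite{Ey} showed that it does, if complex contours are
allowed, for the one-matrix model and for other models that reduce to eigenvalues. He
suggested looking for applications in free probability, which is the setting of
\eqref{loop}. There, Hermiticity is expressed by the condition $\tau(P^*P)\ge0$. The
matrix bootstrap \cite{AK,Lin,KZ} bounds moments by combining this condition with
\eqref{loop}, and it can determine them only if the positive solution is unique.

Uniqueness among suitably bounded solutions is known for small perturbations of a
Gaussian \cite{GM1}, and under convexity assumptions on $W$ \cite{GS}; see also
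\cite{Je}. Large $N$ limits are also known for interactions of Itzykson--Zuber type
\cite{Gu}. For most other models, even the existence of the limit is open, see the
introduction of \cite{GM3}.

\subsection{Commutator interactions}

The standard example outside these classes is
\begin{equation}\label{KZ}
W=\frac12(A^2+B^2)+\frac g4(A^4+B^4)-\frac h2[A,B]^2,\qquad g,h\ge0,
\end{equation}
whose interaction is that of Yang--Mills theory. For $g=0$ one matrix can be
integrated out, and the model is solvable \cite{Ho,KKN}. For $g,h>0$ no exact
solution is known. Kazakov and Zheng \cite{KZ}, who justified the bootstrap for one
matrix, took \eqref{KZ} as their test case for several matrices, and found numerical
bounds that agree to about six digits. Guionnet and Maurel-Segala \cite{GM3} proved
that the matrices stay bounded and that limit points satisfy \eqref{loop}, and they
studied the regime $h\to\infty$. Strong coupling with a general potential in $A,B$ is
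studied in \cite{MV}.

We treat the sum of a convex potential, in any number of matrices, and of one squared
commutator of any strength. The main result is Theorem~\ref{main}: there is a unique
positive solution of \eqref{loop}, and it is the large $N$ limit of \eqref{measure}.
It covers \eqref{KZ} for all $g,h\ge0$. To our knowledge, neither uniqueness nor the
existence of the limit was known for \eqref{KZ} at general couplings. Fluctuations are
treated in section~\ref{secfluct}, and the bootstrap in section~\ref{secapp}.

\section{Loop equations and measures}

\subsection{Admissible potentials}

For non-commutative polynomials, we write $P\succeq Q$ if $P-Q$ is a finite sum of
Hermitian squares $T^*T$ and of commutators.

\begin{definition}[Admissible potentials]
A polynomial $V=V^*\in\cA$ is $c$-convex if, with new self-adjoint letters
$H_1,\dots,H_m$,
\begin{equation}\label{convex}
\frac{d^2}{dt^2}V(X+tH)\Big|_{t=0}\ \succeq\ c\sum_\alpha H_\alpha^2 .
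\end{equation}
A potential is admissible if, up to a sum of commutators, it has the form
\[
W=V-\frac h2[X_1,X_2]^2,\qquad V\text{ $c$-convex},\quad c>0,\quad h\ge0 .
\]
\end{definition}

Adding commutators to $W$ changes neither $\Tr W$ nor $D_\alpha W$. By
\eqref{convex} we have $\Hess\Tr V\ge c$ on $\mathcal H_N^m$. Since
$-\Tr[X_1,X_2]^2\ge0$, the measure \eqref{measure} exists and has all its moments.
From now on $W$ is admissible.

Examples of $c$-convex polynomials are obtained by adding to
$\frac c2\sum X_\alpha^2$ any number of terms of the following kind.

\begin{lemma}[Convex polynomials]\label{examples}
Let $p\in\RR[s]$ be convex, and let $Z$ be a real affine combination of the
$X_\alpha$. Then $p(Z)$ is $0$-convex.
\end{lemma}

\begin{proof}
Up to commutators, the second derivative of $p(Z+tH)$ at $t=0$ is
$\sum\kappa_{ab}Z^aHZ^bH$, where
\[
\sum\kappa_{ab}r^as^b=\frac{p'(r)-p'(s)}{r-s}
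=\int_0^1p''(\theta r+(1-\theta)s)\,d\theta .
\]
The polynomial $p''\ge0$ is a sum of squares. By Gauss quadrature, so is this
integral. A square $(\sum_k f_k(r)g_k(s))^2$ contributes $TT^*$ up to commutators,
with $T=\sum_kf_k(Z)Hg_k(Z)$.
\end{proof}

\subsection{Positive solutions and their moments}

\begin{definition}[Positive solutions]
A law is a linear form $\tau$ on $\cA$ such that
\[
\tau(1)=1,\qquad\tau(PQ)=\tau(QP),\qquad\tau(P^*P)\ge0 .
\]
A positive solution is a law satisfying \eqref{loop}. A solution of level $\Lambda$
is a linear form on the polynomials of degree $\le2\Lambda$ that satisfies all of
these conditions, including \eqref{loop}, which involve only such polynomials.
\end{definition}

No growth condition is imposed on the moments. We call a law \emph{bounded} if
$\tau(X_\alpha^{2k})\le R^{2k}$ for some $R$ and all $\alpha,k$. By the GNS
construction, it is then the joint law of self-adjoint operators of norm $\le R$ in a
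tracial von Neumann algebra. The measure \eqref{measure} defines the law
$\tau_N=\EE\tr$.

\begin{lemma}[Moment bounds]\label{moments}
\begin{enumerate}
\item For any law and any word $w$ of length $2n$,
$|\tau(w)|\le\max_\alpha\tau(X_\alpha^{2n})$.
\item For every $P\in\cA$ there is $C_P$ such that $|\tau(P)|\le C_P$ whenever $\tau$
is one of the $\tau_N$, or a solution whose level is large enough in terms of $P$ and
$W$. The constant depends on $W$ only through $c$ and upper bounds for $h$ and
$|D_\alpha V(0)|$.
\item Every positive solution is bounded.
\end{enumerate}
\end{lemma}

\begin{proof} See appendix~\ref{appmoments}. \end{proof}

\subsection{Eigenvalues measure}

Let us diagonalize the first matrix only, and write
\[
X_1=\diag(x_1,\dots,x_N),\qquad x_1<\dots<x_N,\qquad Y=(X_2,\dots,X_m).
\]
For a vector $x\in\RR^N$ we set $x_{ij}=x_i-x_j$. The action is
\[
S(x,Y)=N\Tr V(\diag x,Y)+\frac{Nh}2\sum_{i\ne j}x_{ij}^2\,|(X_2)_{ij}|^2 .
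\]
Let $\EE_x$ and $\Var_x$ refer to the probability measure proportional to
$e^{-S(x,Y)}dY$. By Weyl's integration formula, the expectation of a
$U(N)$-invariant function is obtained by applying $\EE_x$, and then averaging over $x$
with density proportional to $e^{-\Phi}$, where
\[
\Phi(x)=-\sum_{i\ne j}\log|x_{ij}|-\log\int e^{-S(x,Y)}\,dY .
\]
In general $S$ is not convex in $(x,Y)$. We shall prove that $\Phi$ is convex all the
same.

Fix $x$. Use the orthonormal coordinates $y_a$ on $Y$ given by $(X_\alpha)_{ii}$ and
by $\sqrt2\,\mathrm{Re}(X_\alpha)_{ij}$, $\sqrt2\,\mathrm{Im}(X_\alpha)_{ij}$ for
$i<j$. Put $\gamma_a=N(c+hx_{ij}^2)$ for the two coordinates of $(X_2)_{ij}$, and
$\gamma_a=Nc$ for all the others. Then $\Hess_YS\ge\diag(\gamma_a)$.

The Brascamp--Lieb inequality \cite{BL} says that for a probability density $e^{-F}$
on an open convex set, with $\Hess F>0$, the variance of $f$ is at most the mean of
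$\langle\nabla f,(\Hess F)^{-1}\nabla f\rangle$. Hence
\begin{equation}\label{BL}
\Var_xf\le\sum_a\gamma_a^{-1}\,\EE_x\Big(\frac{\partial f}{\partial y_a}\Big)^2 .
\end{equation}

The torus $\mathbb T=U(1)^N$ acts on $Y$ by conjugation. It preserves $\EE_x$ and
commutes with $\diag(\gamma_a)$. Let $\mathcal U$ be the space of real, smooth,
compactly supported, $\mathbb T$-invariant functions of $Y$. For $u\in\mathcal U$
define
\[
\xi_a=\gamma_a^{-1}\frac{\partial u}{\partial y_a},
\qquad
Lu=\operatorname{div}\xi-\langle\nabla_YS,\xi\rangle ,
\]
so that $\EE_x(f\,Lu)=-\EE_x\langle\nabla_Yf,\xi\rangle$. The image of $C_c^\infty$
under $L$ is dense among the $L^2$ functions of mean zero (\cite{CFM}, after
rescaling the $y_a$). Averaging over $\mathbb T$ gives:
\begin{equation}\label{dense}
L\,\mathcal U\text{ is dense among the $\mathbb T$-invariant $L^2$ functions of mean zero.}
\end{equation}
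For $v\in\RR^N$, we write $f_v=\sum_iv_i\,\partial f/\partial x_i$ and
$\bar S_v=S_v-\EE_xS_v$.

\begin{theorem}[Log-concavity of the eigenvalues]\label{logconcave}
For all $v\in\RR^N$ and $u\in\mathcal U$,
\begin{equation}\label{key}
\Hess\Phi(v,v)+\EE_x(Lu-\bar S_v)^2\ \ge\ cN\big(|v|^2+\EE_x|\xi|^2\big).
\end{equation}
In particular $\Hess\Phi\ge cN$, for every $h\ge0$.
\end{theorem}

Step \eqref{payq} below, where \eqref{BL} is applied to a gradient of mean zero, is
taken from the proof of the Gaussian B-inequality by Cordero-Erausquin, Fradelizi and
Maurey \cite{CFM}. For its use in concavity properties of marginals, see \cite{CE}.

\begin{proof}
Call $\mathcal Q$ the left hand side of \eqref{key}. We have
\begin{align*}
\Hess\Phi(v,v)&=\sum_{i\ne j}\frac{v_{ij}^2}{x_{ij}^2}+\EE_xS_{vv}-\EE_x\bar S_v^2,\\
\EE_x(Lu-\bar S_v)^2&=\EE_x(Lu)^2+2\,\EE_x\langle\nabla_YS_v,\xi\rangle+\EE_x\bar S_v^2,\\
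\EE_x(Lu)^2&=J+\EE_x\Hess_YS(\xi,\xi),
\qquad
J=\sum_{a,b}\frac1{\gamma_a\gamma_b}\,
\EE_x\Big(\frac{\partial^2u}{\partial y_a\partial y_b}\Big)^2 .
\end{align*}
The last line is Bochner's formula, obtained by integrating by parts twice. Therefore
\begin{equation}\label{Q}
\mathcal Q=\sum_{i\ne j}\frac{v_{ij}^2}{x_{ij}^2}+J+\EE_x\Hess S\big((v,\xi),(v,\xi)\big).
\end{equation}
Let $\eta$ be the $X_2$-component of $\xi$, and set $p_{ij}=v_{ij}(X_2)_{ij}$ and
$q_{ij}=x_{ij}\eta_{ij}$. Then
\begin{align*}
\frac12\frac{d^2}{dt^2}\big|(x_{ij}+tv_{ij})((X_2)_{ij}+t\eta_{ij})\big|^2\Big|_{t=0}
&=|p_{ij}+q_{ij}|^2+2\,\mathrm{Re}(\bar p_{ij}q_{ij})\\
&=2|p_{ij}+q_{ij}|^2-|p_{ij}|^2-|q_{ij}|^2 .
\end{align*}
Together with the convexity of $V$, this gives
\begin{equation}\label{deficit}
\Hess S\big((v,\xi),(v,\xi)\big)\ge cN(|v|^2+|\xi|^2)
-Nh\sum_{i\ne j}|p_{ij}|^2-Nh\sum_{i\ne j}|q_{ij}|^2 .
\end{equation}

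The first negative term is compensated by the Vandermonde determinant. Indeed
$\EE_x(X_2)_{ij}=0$ for $i\ne j$ by $\mathbb T$-invariance, so \eqref{BL} gives
$\EE_x|(X_2)_{ij}|^2\le1/(N(c+hx_{ij}^2))$. Thus
\begin{equation}\label{payp}
Nh\sum_{i\ne j}\EE_x|p_{ij}|^2\le\sum_{i\ne j}\frac{v_{ij}^2}{x_{ij}^2}.
\end{equation}

The second negative term is compensated by $J$. The vector field $\xi$ is
$\mathbb T$-equivariant, so $\EE_x\eta_{ij}=0$ for $i\ne j$. Applying \eqref{BL} to
each $\xi_a$, we get
\begin{equation}\label{payq}
Nh\sum_{i\ne j}\EE_x|q_{ij}|^2\le\sum_a\gamma_a\Var_x\xi_a\le J .
\end{equation}
Equations \eqref{Q}--\eqref{payq} prove \eqref{key}. By \eqref{dense},
$\EE_x(Lu-\bar S_v)^2$ can be made arbitrarily small, which gives $\Hess\Phi\ge cN$.
\end{proof}

\subsection{Matrix integrals give positive solutions}

\begin{theorem}[Poincar\'e inequality]\label{poincare}
For every real $U(N)$-invariant polynomial $f$ on $\mathcal H_N^m$,
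\[
\Var f\le\frac1{cN}\,\EE|\nabla f|^2 .
\]
In particular $\Var\Tr P\le\frac1c\sum_\alpha\tau_N((D_\alpha P)^2)$ for
$P=P^*\in\cA$.
\end{theorem}

The constant is sharp for each $h$: equality holds for $V=\frac c2\sum X_\alpha^2$
and $f=\Tr X_1$.

\begin{proof}
Let $\hat f(x)=\EE_xf$, so that $\hat f_v=\EE_xf_v-\EE_x(f\bar S_v)$. For fixed $x$
and $v$, \eqref{dense} gives
\[
\Var_xf=\sup_{u\in\mathcal U}
\Big(-2\,\EE_x\big(f\,(Lu-\bar S_v)\big)-\EE_x(Lu-\bar S_v)^2\Big).
\]
Adding $2\hat f_v-\Hess\Phi(v,v)$ and using \eqref{key}, we find
\[
\Var_xf+2\hat f_v-\Hess\Phi(v,v)
=\sup_{u\in\mathcal U}\Big(2\,\EE_x\big(f_v+\langle\nabla_Yf,\xi\rangle\big)-\mathcal Q\Big)
\le\frac1{cN}\,\EE_x|\nabla f|^2 .
\]
The supremum over $v$ of the left hand side is
$\Var_xf+\langle\nabla\hat f,(\Hess\Phi)^{-1}\nabla\hat f\rangle$. By the
Brascamp--Lieb inequality for $e^{-\Phi}$, its average over $x$ is at least
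$\EE\Var_xf+\Var\hat f=\Var f$.
\end{proof}

\begin{corollary}[Existence]\label{existence}
We have $\Var\tr P=O(N^{-2})$ for every $P\in\cA$. Every subsequence of $(\tau_N)$
has a pointwise limit point, and every such limit point is a positive solution.
\end{corollary}

\begin{proof}
Lemma~\ref{moments} gives the limit points and, with Theorem~\ref{poincare}, the
variance bound. This bound lets us pass to the limit in \eqref{loopN}.
\end{proof}

\section{Every positive solution is a random matrix}

\subsection{Frozen eigenvalues}

We first show that a solution can be recovered from the spectrum of $X_1$.

\begin{lemma}[Conditional uniqueness]\label{conditional}
Two bounded laws that satisfy \eqref{loop} for $\alpha=2,\dots,m$, and that agree on
$\CC[X_1]$, are equal.
\end{lemma}

\begin{proof} See appendix~\ref{appconditional}. \end{proof}

\begin{proposition}[Frozen eigenvalues]\label{frozen}
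Let $\tau$ be a positive solution and $\sigma$ the spectral measure of $X_1$ under
$\tau$. Let $x=x^N\in[-R,R]^N$ be strictly increasing vectors whose empirical measures
tend to $\sigma$. Then $\EE_x\tr P\to\tau(P)$ for every $P\in\cA$.
\end{proposition}

\begin{proof}
For $\alpha\ge2$ the matrix $\EE_xX_\alpha$ is diagonal, by $\mathbb T$-invariance.
By Lemma~\ref{diagonal} in appendix~\ref{appmoments}, its entries are bounded by a
constant $C$ independent of $N$.

Harg\'e's inequality \cite{Ha} says that if $Y$ has density $e^{-F}$ on $\RR^n$ with
$\Hess F\ge\gamma>0$, then for every convex $\psi$ the mean of $\psi(Y-\EE Y)$ is at
most that of $\psi(G)$, where $G$ is a centered Gaussian of covariance $\gamma^{-1}$.
We apply it with $\gamma=cN$ and $\psi=\tr X_\alpha^{2k}$. Wigner's theorem then gives
\[
\limsup_N\big(\EE_x\tr X_\alpha^{2k}\big)^{1/2k}\le C+2/\sqrt c .
\]
By Lemma~\ref{moments}.1, the laws $\EE_x\tr$ have limit points along every
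subsequence, and these are bounded.

The equations \eqref{loopN} hold for $\EE_x$ when $\alpha\ge2$, and
$\Var_x\tr P=O(N^{-2})$ by \eqref{BL}. So each limit point satisfies \eqref{loop} for
$\alpha\ge2$. It agrees with $\tau$ on $\CC[X_1]$, and hence equals $\tau$ by
Lemmas~\ref{moments}.3 and~\ref{conditional}.
\end{proof}

\subsection{Uniqueness and the large $N$ limit}

It remains to use the equation with $\alpha=1$. It says that the spectrum of $X_1$ is
asymptotically a critical point of $\Phi$, and $\Phi$ is uniformly convex. This leads
to our main result.

\begin{theorem}[Positive solutions of loop equations = random matrices]\label{main}
Let $W=V-\frac h2[X_1,X_2]^2$, with $V$ $c$-convex, $c>0$ and $h\ge0$. The planar
loop equations \eqref{loop} have exactly one positive solution $\tau_W$. For matrices
with law \eqref{measure} and for every $P\in\cA$,
\[
\lim_{N\to\infty}\frac1N\Tr P(X_1,\dots,X_m)=\tau_W(P)
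\]
almost surely and in $L^2$.
\end{theorem}

\begin{proof}
By Corollary~\ref{existence} and the Borel--Cantelli lemma, it is enough to prove
uniqueness. Let $\tau,\tau'$ be positive solutions. By Lemma~\ref{moments}.3, the
corresponding spectral measures $\sigma,\sigma'$ of $X_1$ are supported in some
$[-R,R]$. By Lemma~\ref{conditional}, it is enough to prove $\sigma=\sigma'$. We
compare them by monotone rearrangement, as in McCann's displacement convexity
\cite{Mc}.

\smallskip\noindent\emph{Step 1: the first loop equation.}
Let $\varphi\in L^2(\sigma)$ represent the orthogonal projection of $D_1W$ on the
functions of $X_1$, in $L^2(\tau)$. Equation \eqref{loop} with $\alpha=1$ gives
\begin{equation}\label{first}
\int p\,\varphi\,d\sigma=\iint\frac{p(s)-p(t)}{s-t}\,d\sigma(s)\,d\sigma(t)
\end{equation}
for polynomials $p$, and so for all $p\in C^1([-R,R])$. Taking $p$ non-decreasing,
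with $|p|\le1$ and $p'(s_0)$ arbitrarily large, shows that $\sigma(\{s_0\})=0$. Thus
$\sigma$ and $\sigma'$ have no atoms, and their quantile functions $q$ and $q'$ are
strictly increasing on $(0,1)$. Write $q'=T\circ q$, with $T$ bounded and
non-decreasing on $[-R,R]$, and set
\[
\rho(s,t)=\frac{T(s)-T(t)}{s-t}\ge0 .
\]
The Bernstein polynomials $p_n$ of $T$ on $[-R,R]$ are non-decreasing and uniformly
bounded there. They converge to $T$ at its continuity points, hence $\sigma$-almost
everywhere and in $L^2(\sigma)$. Apply \eqref{first} to $p_n$ and use Fatou's lemma,
then subtract \eqref{first} for $p(s)=s$. We find that $\rho$ is integrable, and that
\begin{equation}\label{fatou}
\int(T(s)-s)\,\varphi(s)\,d\sigma(s)-\iint(\rho-1)\,d\sigma\,d\sigma\ \ge\ 0 .
\end{equation}

\smallskip\noindent\emph{Step 2: discretization.}
Take an infinite sequence of independent uniform variables in $(0,1)$. Let
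$\theta_1<\dots<\theta_N$ be the first $N$ of them in increasing order, and put
$x_i=q(\theta_i)$ and $x'_i=q'(\theta_i)=T(x_i)$. The limits below hold for almost
every sequence. With $d_i=\EE_x(D_1W)_{ii}$, we have
\begin{equation}\label{gradient}
\frac1{N^2}\langle\nabla\Phi(x),x'-x\rangle
=\frac1N\sum_id_i\,(T(x_i)-x_i)-\frac1{N^2}\sum_{i\ne j}\big(\rho(x_i,x_j)-1\big).
\end{equation}
The last average tends to $\iint(\rho-1)\,d\sigma\,d\sigma$, by Hoeffding's strong
law of large numbers for $U$-statistics with an integrable kernel. For a polynomial
$p$, Proposition~\ref{frozen} gives
\[
\frac1N\sum_id_i\,p(x_i)=\EE_x\tr\big(p(X_1)D_1W\big)\longrightarrow\int p\,\varphi\,d\sigma .
\]
The convergence extends to $p=T$ by the Cauchy--Schwarz inequality. Indeed
$\frac1N\sum d_i^2\le\EE_x\tr(D_1W)^2$ is bounded, and
$\frac1N\sum(T-p_n)^2(x_i)$ tends to $\int(T-p_n)^2d\sigma$, which is small for large
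$n$. So \eqref{gradient} converges to the left hand side of \eqref{fatou}.

\smallskip\noindent\emph{Step 3: convexity.}
We have shown that $N^{-2}\langle\nabla\Phi(x),x'-x\rangle$ has a non-negative limit.
Exchanging $\tau$ and $\tau'$, the same is true of
$N^{-2}\langle\nabla\Phi(x'),x-x'\rangle$. Adding them and using
Theorem~\ref{logconcave}, we get
\[
0\ge\lim_N\frac1{N^2}\langle\nabla\Phi(x')-\nabla\Phi(x),x'-x\rangle
\ge\lim_N\frac cN|x'-x|^2=c\int_0^1(q'-q)^2\,d\theta .
\]
Therefore $\sigma=\sigma'$.
\end{proof}

\section{Fluctuations}\label{secfluct}

\subsection{Linearized loop equations}

Let $\tau=\tau_W$. For self-adjoint $P,Q\in\cA$, define
\begin{align*}
(P,Q)&=\sum_\alpha\tau(D_\alpha P\,D_\alpha Q),\\
\cL Q&=\sum_\alpha\Big(\tfrac12\{D_\alpha W,D_\alpha Q\}
-(\tau\otimes\mathrm{id}+\mathrm{id}\otimes\tau)(\partial_\alpha D_\alpha Q)\Big),
\end{align*}
where $\{P,Q\}=PQ+QP$. The polynomial $\cL Q$ is self-adjoint. Let $\mathcal G$ be
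the real Hilbert space obtained from $(\cdot,\cdot)$ by dividing out null vectors and
completing, and let $\|\cdot\|$ be its norm. Write $\widetilde P=\Tr P-\EE\Tr P$.
Theorems~\ref{poincare} and~\ref{main} give
\begin{equation}\label{varbound}
\limsup_N\EE\widetilde P^2\le\|P\|^2/c .
\end{equation}

\subsection{Traces are Gaussian}

\begin{theorem}[Central limit theorem]\label{clt}
The operator $\cL$ is well defined and essentially self-adjoint in $\mathcal G$. Its
closure, also denoted $\cL$, satisfies $\cL\ge c$. For every $P=P^*\in\cA$, the
variable $\Tr P-\EE\Tr P$ converges in law to a centered Gaussian of variance
$(P,\cL^{-1}P)$, and its variance converges to the same number.
\end{theorem}

The passage from loop equations to Gaussian fluctuations follows \cite{Jo,GM2}. What
has to be added is the inversion of $\cL$ at strong coupling.

\begin{proof}
Let $R_Q=\sum_\alpha\big(\Tr(D_\alpha W\,D_\alpha Q)
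-\frac1N(\Tr\otimes\Tr)(\partial_\alpha D_\alpha Q)\big)$. For $F(t)=1$, $F(t)=t$ or
$F(t)=e^{ist}$, integration by parts gives
\begin{equation}\label{second}
\EE\big(R_Q\,F(\widetilde P)\big)
=\EE\Big(F'(\widetilde P)\sum_\alpha\tr(D_\alpha P\,D_\alpha Q)\Big).
\end{equation}
In particular $\EE R_Q=0$. Theorem~\ref{poincare} applied to $\widetilde P^2$,
together with Lemma~\ref{moments}, gives
$\EE\widetilde P^4\le C+C(\EE\widetilde P^4)^{1/2}$. So centered traces have bounded
fourth moments. Expanding the products of traces around their means, we deduce that
$R_Q-\widetilde{\cL Q}\to0$ in $L^2$. Hence \eqref{second} becomes
\begin{equation}\label{stein}
\EE\big(\widetilde{\cL Q}\,\widetilde P\big)\to(P,Q),
\qquad
\EE\big(\widetilde{\cL Q}\,e^{is\widetilde P}\big)-is\,(P,Q)\,\EE e^{is\widetilde P}\to0,
\end{equation}
locally uniformly in $s$.

The first relation shows that $(\cL P,Q)=\lim\EE(\widetilde{\cL P}\,\widetilde{\cL Q})$
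is symmetric and non-negative. In particular $\cL$ preserves null vectors. With
\eqref{varbound}, the same relation gives
$\|Q\|^4\le\frac1c\|Q\|^2(\cL Q,Q)$, that is $\cL\ge c$.

Let $R\ge1$ bound the norms of the $X_\alpha$ under $\tau$, and put
$|\sum a_ww|_R=\sum|a_w|R^{\deg w}$, the sums being over words. Then
\[
|\cL Q|_R\le C(\deg Q)^2|Q|_R,\qquad
\deg\cL Q\le\deg Q+\deg W,\qquad
\|Q\|\le(\deg Q)\,|Q|_R .
\]
It follows that $\|\cL^kQ\|\le C_Q^{k+1}(2k)!$. A non-negative symmetric operator with
a dense set of such vectors is essentially self-adjoint \cite[Theorem~X.40]{RS}.
Since $\cL\ge c$, the polynomials $\cL Q$ are therefore dense in $\mathcal G$.

If $P=\cL Q$, then by \eqref{stein} the function $\chi_N(s)=\EE e^{is\widetilde P}$
satisfies $\chi_N'=-s\,(P,Q)\chi_N+o(1)$, and $\EE\widetilde P^2\to(P,Q)$. This
proves the theorem for such $P$. The general case follows from density,
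\eqref{varbound}, and the boundedness of $\cL^{-1}$.
\end{proof}

\section{Examples of applications}\label{secapp}

\subsection{Application: the matrix bootstrap}

At level $\Lambda$, the bootstrap bounds a moment by its extreme values over the
solutions of that level.

\begin{corollary}[Convergence of the bootstrap]
For admissible $W$ and every $P\in\cA$,
\[
\lim_{\Lambda\to\infty}\ \sup\big\{|\tau(P)-\tau_W(P)|\ :\
\tau\text{ a solution of level }\Lambda\big\}=0 .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{moments}.2, any sequence of solutions whose levels tend to infinity has
a pointwise convergent subsequence. Its limit is a positive solution, so it is
$\tau_W$.
\end{proof}

This statement concerns the bootstrap with the exact quadratic equations
\eqref{loop}, as in \cite{Lin}. The convex relaxation of \cite{KZ} has a larger
feasible set, and we make no claim about it.

\subsection{Application: quartic two-matrix models}

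By Lemma~\ref{examples}, the potential \eqref{KZ} is admissible with $c=1$ for all
$g,h\ge0$. All the results above apply to it. By uniqueness, its positive solution is
invariant under $A\to-A$, $B\to-B$ and $A\leftrightarrow B$, so these symmetries are
never broken.

This potential is not convex when $h>3g/4$. Indeed, take Pauli matrices and
$A=(a+t)\sigma_1$, $B=(a-t)\sigma_2$. The second derivative of $\Tr W$ at $t=0$ is
$4+(12g-16h)a^2$. For large $h$, convexity thus fails already at distance
$O(h^{-1/2})$ from the origin.

More generally, consider
\[
W=\frac12(A^2+B^2)+\frac g4(A^4+B^4)+\lambda\,AB^2A+\frac\kappa2(ABAB+BABA).
\]
With $s=\lambda+\kappa$, its quartic part is, up to commutators,
\[
\Big(\frac g4-\frac s6\Big)(A^4+B^4)+\frac s{12}\big((A+B)^4+(A-B)^4\big)
-\frac{\lambda-2\kappa}6[A,B]^2 .
\]
So $W$ is admissible whenever $0\le\lambda+\kappa\le\frac32g$ and $\lambda\ge2\kappa$.

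\subsection{Application: the free energy}

\begin{corollary}[No transition of first or second order]
Let $W_0,W_1$ be admissible, $U=W_1-W_0$, and $W_s=W_0+sU$ for $s\in[0,1]$. Then
\[
\mathcal F(s)=-\lim_{N\to\infty}\frac1{N^2}\log\frac{Z_N(W_s)}{Z_N(W_0)}
\]
exists and is of class $C^2$. One has $\mathcal F'(s)=\tau_{W_s}(U)$ and
$\mathcal F''(s)=-(U,\cL_s^{-1}U)_s$, where the index $s$ refers to the potential
$W_s$.
\end{corollary}

\begin{proof}
The $W_s$ are admissible, with constants uniform in $s$. At finite $N$, the
derivative of the free energy is $\tau_N(U)$, and
$\frac d{ds}\tau_N(P)=-\Cov(\Tr P,\Tr U)$. These are bounded uniformly in $N$ and
$s$, so $\tau_{W_s}(P)$ is Lipschitz in $s$. By Theorems~\ref{main} and~\ref{clt} and
dominated convergence, it remains to check that $\beta(s)=(U,\cL_s^{-1}U)_s^{1/2}$ is
continuous. For every self-adjoint polynomial $Q$,
\[
\big|\beta(s)-(\cL_sQ,Q)_s^{1/2}\big|\le c^{-1/2}\,\|U-\cL_sQ\|_s .
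\]
Both $(\cL_sQ,Q)_s$ and the right hand side are continuous in $s$. At any given $s$,
the right hand side can be made arbitrarily small by the choice of $Q$.
\end{proof}

\section{Conclusion}

For a convex potential plus one squared commutator, positivity and the planar loop
equations characterize the large $N$ limit of the random matrices, at every coupling.
Some assumption on $V$ is necessary, since a single matrix in a double well can have a
continuum of positive solutions \cite{KZ}.

In \eqref{payp}, the whole Vandermonde determinant is used for one commutator. The
proof therefore does not cover Yang--Mills models with three or more matrices, where
all pairs are coupled. We also leave open the analyticity of $\tau_W$ in $h$, and the
full $1/N$ expansion.

\appendix
\section*{Appendices}

\section{Proof of the moment bounds}\label{appmoments}

\subsection{A consequence of convexity}

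Let $X,X'$ be tuples of self-adjoint elements of a $*$-algebra, and let $\ell$ be
self-adjoint. We claim that
\begin{multline}\label{rotation}
\sum_\alpha D_\alpha V(X)\big(\{\ell^2,X_\alpha\}-2\ell X'_\alpha\ell\big)
+\sum_\alpha D_\alpha V(X')\big(\{\ell^2,X'_\alpha\}-2\ell X_\alpha\ell\big)\\
\succeq\ 2c\sum_\alpha(X_\alpha\ell-\ell X'_\alpha)^*(X_\alpha\ell-\ell X'_\alpha).
\end{multline}
To see it, introduce the $2\times2$ matrices
\[
Z_\alpha=\begin{pmatrix}X_\alpha&0\\0&X'_\alpha\end{pmatrix},\quad
\omega=\begin{pmatrix}0&\ell\\-\ell&0\end{pmatrix},\quad
H_\alpha=[\omega,Z_\alpha]=
\begin{pmatrix}0&\ell X'_\alpha-X_\alpha\ell\\X'_\alpha\ell-\ell X_\alpha&0\end{pmatrix}.
\]
The formal series $V(e^{t\omega}Ze^{-t\omega})$ is constant up to commutators. Its
term of order $t^2$, combined with \eqref{convex}, gives
$-\sum_\alpha D_\alpha V(Z)[\omega,H_\alpha]\succeq c\sum_\alpha H_\alpha^2$. Summing
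the diagonal entries preserves the relation $\succeq$, and yields \eqref{rotation}.

\subsection{Lemma \ref{moments}}

\emph{Part 1.} Let $M$ be the maximum of $|\tau(w)|$ over words of length $2n$, and
assume $M>0$. Among the maximizers, choose $w$ with the longest run of a single
letter, read cyclically, and let $r$ be the length of this run. Rotate $w$ so that
$w=w_1w_2$, where both factors have length $n$ and $w_1$ ends with $\min(r,n)$ copies
of that letter. Since $M^2\le\tau(w_1w_1^*)\tau(w_2^*w_2)$, the word $w_1w_1^*$ is
also a maximizer. Hence $r\ge2\min(r,n)$, which forces $r=2n$.

\smallskip\noindent\emph{Part 2.} By part 1 and $|\tau(w)|^2\le\tau(w^*w)$, it is
enough to bound $M_k=\tau(X_\beta^{2k})$ for each $\beta$. For a given $k$, the
argument uses finitely many loop equations and positivity in bounded degree. It
therefore applies to solutions of large level.

The test polynomials we use, and the sign of the commutator term, are adapted from the
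trapping estimates of \cite{GM3}. Take $X'=0$ and $\ell=X_\beta^k$ in
\eqref{rotation}, and complete the squares. With $a_\alpha=D_\alpha V(0)\in\RR$, this
gives
\[
\sum_\alpha D_\alpha V\,\{X_\beta^{2k},X_\alpha\}\ \succeq\
cX_\beta^{2k+2}-\frac{|a|^2}cX_\beta^{2k}.
\]
Now add up the equations \eqref{loop} with $P=\{X_\beta^{2k},X_\alpha\}$,
$\alpha=1,\dots,m$. We get
\begin{equation}\label{recursion}
cM_{k+1}+h\,\tau(X_\beta^{2k}K)\le\Big(\frac{|a|^2}c+2m\Big)M_k
+2\sum_{i+j=2k}\tau(X_\beta^i)\,\tau(X_\beta^j),
\end{equation}
where
\begin{align*}
K&=\{X_1,[X_2,[X_2,X_1]]\}+\{X_2,[X_1,[X_1,X_2]]\}\\
&=[X_2,[X_2,X_1^2]]+[X_1,[X_1,X_2^2]]-4[X_1,X_2]^2 .
\end{align*}
For $\tau=\tau_N$, the products in \eqref{recursion} are replaced by
$\EE(\tr X_\beta^i\,\tr X_\beta^j)$, which is at most $M_k$ by H\"older's inequality.
In all cases the right hand side is bounded in terms of $M_0,\dots,M_k$.

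Suppose that $\beta=1$. We check that $\tau(X_1^{2k}K)\ge0$, using the second
expression of $K$. Its second term contributes $0$, and its third term is a Hermitian
square. With $G=[X_2,X_1^2]=-G^*$, its first term contributes
\[
\tau\big([X_2,X_1^{2k}]\,G^*\big)
=\sum_{j=0}^{k-1}\tau\big(X_1^{2j}\,G\,X_1^{2(k-1-j)}\,G^*\big)\ge0 .
\]
The case $\beta=2$ is symmetric. Thus \eqref{recursion} bounds by induction all
moments of $X_1$ and $X_2$. By part 1 applied to these two letters, it also bounds
the moments of $K$.

Suppose that $\beta\ge3$. The linear form $f(s)g(t)\mapsto\tau(f(X_\beta)g(K))$ on
$\RR[s,t]$ is non-negative on squares, since it sends $(\sum f_jg_j)^2$ to
$\tau(TT^*)$ with $T=\sum f_j(X_\beta)g_j(K)$. For $\varepsilon>0$ and large $C$, the
binary form $\varepsilon s^{2k+2}+Ct^{2k+2}-s^{2k}t^2$ is non-negative, so it is a
sum of squares. Hence
\[
-\tau(X_\beta^{2k}K)\le\tau\big(X_\beta^{2k}(1+K^2)\big)
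\le M_k+\varepsilon M_{k+1}+C\,\tau(K^{2k+2}).
\]
Choosing $h\varepsilon\le c/2$, we again conclude by induction from
\eqref{recursion}.

\smallskip\noindent\emph{Part 3.} By the Cauchy--Schwarz inequality,
\[
|\tau(X_\beta^{2i+1})\,\tau(X_\beta^{2j+1})|\le\tfrac12(M_iM_{j+1}+M_{i+1}M_j).
\]
For $\beta=1,2$, \eqref{recursion} thus gives $M_{k+1}\le C\sum_{i+j=k}M_iM_j$, with
$C$ independent of $k$. Comparison with the Catalan numbers gives $M_k\le(4C)^k$.

For any $P$, the sequence $\tau(P^*X_\beta^{2k}P)$ is log-convex, and it is
$O((4C)^k)$ by the Cauchy--Schwarz inequality. So
$\tau(P^*X_\beta^2P)\le4C\,\tau(P^*P)$. Therefore $X_1$, $X_2$ and $K$ are bounded
operators in the GNS representation. For $\beta\ge3$ we then have
$|\tau(X_\beta^{2k}K)|\le C'M_k$, and the same recursion applies. \qed

\subsection{Frozen eigenvalues}

\begin{lemma}[Diagonal entries]\label{diagonal}
If $x\in[-R,R]^N$, then $\EE_x(X_\alpha^2)_{ii}\le C$ for all $i$ and $\alpha\ge2$,
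where $C$ depends only on $V$ and $R$.
\end{lemma}

\begin{proof}
Apply \eqref{rotation} to the matrices $X=(\diag x,Y)$ and $X'=(\diag x,0)$, with
$\ell$ the projection on the $i$-th basis vector. The terms with $\alpha=1$ vanish.
The entries $D_\alpha V(X')_{ii}$ are bounded in terms of $V$ and $R$, and
$((X_\alpha)_{ii})^2\le(X_\alpha^2)_{ii}$. Taking the trace gives
\[
\sum_{\alpha\ge2}\Tr\big(D_\alpha V(X)\{\ell,X_\alpha\}\big)
\ge c\sum_{\alpha\ge2}(X_\alpha^2)_{ii}-C .
\]
Replacing $V$ by $W$ adds $2h\sum_jx_{ij}^2|(X_2)_{ij}|^2\ge0$ to the left hand side.
The map $X_\alpha\mapsto\{\ell,X_\alpha\}$ has divergence $2N$, so integration by
parts shows that the new left hand side has mean $2(m-1)$.
\end{proof}

\section{Proof of lemma \ref{conditional}}\label{appconditional}

We take an optimal coupling of the two laws, in the sense of Biane and Voiculescu
\cite{BV}. We then improve it by running two Hamiltonian flows with the same initial
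momenta, a device known from Hamiltonian Monte Carlo \cite{MS}.

\smallskip\noindent\emph{The coupling.}
A coupling is a law in the letters $X_1,X_2,\dots,X_m,X'_2,\dots,X'_m$ under which
$X$ and $X'=(X_1,X'_2,\dots,X'_m)$ have the two given laws. The free product
amalgamated over the von Neumann algebra of $X_1$ provides one. By
Lemma~\ref{moments}.1, couplings form a compact set. Choose one, denoted $\tau$, that
minimizes
\[
\Delta=\sum_{\alpha\ge2}\tau\big((X_\alpha-X'_\alpha)^2\big).
\]
Realize it in a tracial von Neumann algebra. Adjoin a standard semicircular family
$\Pi_2,\dots,\Pi_m$, free from $(X,X')$.

\smallskip\noindent\emph{Loop equations with momenta.}
For $\alpha\ge2$ and every polynomial $P$ in $X$ and $\Pi$, we have
\begin{equation}\label{momenta}
\tau(P\,D_\alpha W)=(\tau\otimes\tau)(\partial_{X_\alpha}P),
\qquad
\tau(P\,\Pi_\alpha)=(\tau\otimes\tau)(\partial_{\Pi_\alpha}P).
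\end{equation}
This is a known consequence of freeness \cite{Vo}, and here is the argument. The
first identity holds for $P\in\cA$ by assumption. The remaining polynomials are
spanned by products $P_0wP_1$, where $P_0,P_1\in\cA$, and $w$ is an alternating
product of centered polynomials in $\Pi$ and in $X$ that starts and ends with a
polynomial in $\Pi$. By freeness, all such products have trace zero. For
$P=P_0wP_1$, the product $P\,D_\alpha W$ is of this type, and so is at least one
factor in each term of $\partial_{X_\alpha}P$. Both sides therefore vanish. The
second identity holds for polynomials in $\Pi$ alone, by Wick's formula, and it
extends in the same way.

\smallskip\noindent\emph{The flow.}
Keep $X_1$ fixed, and solve for $\alpha\ge2$
\[
\dot X_\alpha(t)=\Pi_\alpha(t),\qquad\dot\Pi_\alpha(t)=-D_\alpha W(X(t)),
\]
with initial condition $(X,\Pi)$. This polynomial differential equation has a
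self-adjoint solution, analytic in operator norm for small $|t|$. Let $\delta$ be the
corresponding derivation of $\CC\langle X,\Pi\rangle$. By \eqref{momenta},
\[
\tau(\delta P)=\sum_{\alpha\ge2}(\tau\otimes\tau)
\big(\partial_{\Pi_\alpha}D_{X_\alpha}P-\partial_{X_\alpha}D_{\Pi_\alpha}P\big)=0,
\]
because the two tensors differ by the exchange of their factors. Hence all the
derivatives $\tau(\delta^kP)$, $k\ge1$, of $t\mapsto\tau(P(X(t),\Pi(t)))$ vanish at
$t=0$. So the law of $X(t)$ is constant. Define $X'(t)$ in the same way, with initial
condition $(X',\Pi)$. Then $(X(t),X'(t))$ is a coupling for all small $t$.

\smallskip\noindent\emph{End of the proof.}
Let $\Delta(t)$ be the cost of this coupling. The initial velocities agree, so
\[
\ddot\Delta(0)=-2\sum_{\alpha\ge2}
\tau\big((X_\alpha-X'_\alpha)(D_\alpha W(X)-D_\alpha W(X'))\big)\le-2c\,\Delta(0).
\]
For the inequality, we integrate \eqref{convex} along the segment from $X'$ to $X$,
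and we use that $-\tau([X_1,X_2]^2)$ is a convex function of $X_2$. Since $\Delta(t)$
is minimal at $t=0$, we must have $\Delta(0)=0$. The two laws are thus equal. \qed

\begin{thebibliography}{99}

\bibitem{AK} P.~D.~Anderson, M.~Kruczenski, Loop equations and bootstrap methods in
the lattice, Nucl. Phys. B 921 (2017).

\bibitem{BV} P.~Biane, D.~Voiculescu, A free probability analogue of the Wasserstein
metric on the trace-state space, Geom. Funct. Anal. 11 (2001).

\bibitem{BL} H.~J.~Brascamp, E.~H.~Lieb, On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, J. Funct. Anal. 22 (1976).

\bibitem{CE} D.~Cordero-Erausquin, A.~Eskenazis, Concavity principles for weighted
marginals, arXiv:2506.16941.

\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi, B.~Maurey, The (B) conjecture for
the Gaussian measure of dilates of symmetric convex sets and related problems,
J. Funct. Anal. 214 (2004).

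\bibitem{Ey} B.~Eynard, Solutions of loop equations are random matrices,
arXiv:1909.09372.

\bibitem{Gu} A.~Guionnet, First order asymptotics of matrix integrals; a rigorous
approach towards the understanding of matrix models, Comm. Math. Phys. 244 (2004).

\bibitem{GM1} A.~Guionnet, \'E.~Maurel-Segala, Combinatorial aspects of matrix models,
ALEA 1 (2006).

\bibitem{GM2} A.~Guionnet, \'E.~Maurel-Segala, Second order asymptotics for matrix
models, Ann. Probab. 35 (2007).

\bibitem{GM3} A.~Guionnet, \'E.~Maurel-Segala, Matrix models at low temperature,
arXiv:2210.05239.

\bibitem{GS} A.~Guionnet, D.~Shlyakhtenko, Free diffusions and matrix models with
strictly convex interaction, Geom. Funct. Anal. 18 (2009).

\bibitem{Ha} G.~Harg\'e, A convex/log-concave correlation inequality for Gaussian
measure and an application to abstract Wiener spaces, Probab. Theory Related Fields
130 (2004).

\bibitem{Ho} J.~Hoppe, Quantum theory of a massless relativistic surface and a
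two-dimensional bound state problem, Soryushiron Kenkyu 80 (1989).

\bibitem{Je} D.~Jekel, Conditional expectation, entropy, and transport for convex
Gibbs laws in free probability, arXiv:1906.10051.

\bibitem{Jo} K.~Johansson, On fluctuations of eigenvalues of random Hermitian
matrices, Duke Math. J. 91 (1998).

\bibitem{KKN} V.~Kazakov, I.~Kostov, N.~Nekrasov, D-particles, matrix integrals and KP
hierarchy, Nucl. Phys. B 557 (1999).

\bibitem{KZ} V.~Kazakov, Z.~Zheng, Analytic and numerical bootstrap for one-matrix
model and ``unsolvable'' two-matrix model, JHEP 06 (2022) 030.

\bibitem{Lin} H.~W.~Lin, Bootstraps to strings: solving random matrix models with
positivity, JHEP 06 (2020) 090.

\bibitem{MS} O.~Mangoubi, A.~Smith, Rapid mixing of Hamiltonian Monte Carlo on
strongly log-concave distributions, arXiv:1708.07114.

\bibitem{Mc} R.~J.~McCann, A convexity principle for interacting gases, Adv. Math. 128
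(1997).

\bibitem{MV} H.~Murali, P.~Vieira, What is the simplest holographic matrix model?,
arXiv:2608.14781.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics II},
Academic Press, 1975.

\bibitem{Vo} D.~Voiculescu, The analogues of entropy and of Fisher's information
measure in free probability theory V, Invent. Math. 132 (1998).

\end{thebibliography}

\end{document}
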